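\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\bp}{\mathbf{p}}

\title{The induced Tur\'an number of degenerate bipartite graphs via resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex^*(n,H,s)$ be the largest number of edges in an $n$-vertex graph
with no $K_{s,s}$ and no induced copy of $H$. Hunter, Milojevi\'c, Sudakov
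and Tomon proved an induced form of F\"uredi's theorem, which bounds this
function when one colour class of $H$ has bounded degrees. We prove an
induced form of the theorem of Alon, Krivelevich and Sudakov on degenerate
graphs: every bipartite $r$-degenerate graph $H$ satisfies
$\ex^*(n,H,s)=O_{H,s}(n^{2-1/(9r^{3/2})})$. The power $3/2$ cannot be
lowered below $1$. It follows that, for every bipartite $H$, a bound
$\ex(n,H)=O(n^{2-\gamma})$ implies
$\ex^*(n,H,s)=O(n^{2-\gamma^{3/2}/26})$. For the $r$-star-flip graphs of
Wang and Yang we obtain the exponent $2-1/r$, and so determine the order of
$\ex^*(n,H,s)$ for all Cartesian products of two nontrivial trees. The
proofs construct a random homomorphism in which every vertex can still be
resampled after the parents of any non-adjacent vertex have been revealed.
\end{abstract}

\section{Introduction}

Write $\ex(n,H)$ for the largest number of edges in an $n$-vertex graph that
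does not contain $H$. If $H$ is bipartite and only its induced copies are
forbidden, the problem is trivial unless large bicliques are forbidden too.
One therefore considers the \emph{induced Tur\'an number} $\ex^*(n,H,s)$,
the largest number of edges in an $n$-vertex graph with no copy of $K_{s,s}$
and no induced copy of $H$. Its systematic study was begun by Loh, Tait,
Timmons and Zhou~\cite{LTTZ}. For each bipartite $H$ it is
$O_{H,s}(n^{2-c})$ with $c=c(H)>0$ independent of $s$; see Bourneuf,
Buci\'c, Cook and Davies~\cite{BBCD} and Gir\~ao and Hunter~\cite{GH}. The
main question is how $c$ depends on $H$.

For ordinary Tur\'an numbers, this dependence is known up to a constant
factor. A graph is \emph{$r$-degenerate} if its vertices can be ordered so
that each has at most $r$ earlier neighbours. Alon, Krivelevich and
Sudakov~\cite{AKS} proved that $\ex(n,H)=O_H(n^{2-1/(4r)})$ for every
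bipartite $r$-degenerate $H$. Conversely, random graphs give
$\ex(n,H)=\Omega(n^{2-2/r})$ when the degeneracy is exactly $r\ge2$. The
following conjecture would carry these bounds over to the induced problem.

\begin{conj}[Hunter, Milojevi\'c, Sudakov and Tomon~\cite{HMST}]
\label{conj:hmst}
If $H$ is a connected bipartite graph, then
$\ex^*(n,H,s)=O_{H,s}(\ex(n,H))$.
\end{conj}

In the same paper they proved that $\ex^*(n,H,s)=O_{H,s}(n^{2-1/r})$ when
all degrees in one colour class of $H$ are at most $r$. This extends a
theorem of F\"uredi~\cite{Furedi}; related results are due to Axenovich and
Zimmermann~\cite{AZ}. A degenerate graph, however, may have arbitrarily large
degrees in both classes. For general $r$-degenerate graphs, the only earlier
bound known to us has exponent $2-1/(20r^4)$. We recall it from a recent
preprint, whose bibliographic details we have not been able to confirm, and
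we do not use it. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $r,s\ge2$ be integers, and let $H$ be a bipartite $r$-degenerate graph.
Then
\[
\ex^*(n,H,s)=O_{H,s}\bigl(n^{2-1/(9r^{3/2})}\bigr).
\]
\end{theorem}

Projective norm graphs~\cite{ARS} give
$\ex^*(n,K_{r,s},s)=\Omega(n^{2-1/r})$ for large $s$. The best saving in the
exponent that is valid for all $r$-degenerate graphs therefore lies between
$1/(9r^{3/2})$ and $1/r$. We do not close this gap: Theorem~\ref{thm:main}
falls short, by a factor of order $\sqrt r$, of the saving that
Conjecture~\ref{conj:hmst} would give. It does show that the ordinary and
induced savings are polynomially related for every bipartite graph.

\begin{corollary}\label{cor:transfer}
Let $H$ be a bipartite graph with $\ex(n,H)=O(n^{2-\gamma})$, where
$0<\gamma\le1$. Then $\ex^*(n,H,s)=O_{H,s}(n^{2-\gamma^{3/2}/26})$ for every
$s\ge2$.
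\end{corollary}

Wang and Yang~\cite{WY} recently introduced a family of bipartite
$r$-degenerate graphs, the \emph{$r$-star-flip graphs}, and showed that their
Tur\'an numbers are $O(n^{2-1/r})$. We recall the definition in
Section~\ref{sec:starflip}. For this family our method loses nothing in the
exponent. In particular, Conjecture~\ref{conj:hmst} holds for all Cartesian
products of two trees with at least one edge each.

\begin{theorem}\label{thm:starflip}
Let $r,s\ge2$. Every $r$-star-flip graph $H$ satisfies
$\ex^*(n,H,s)=O_{H,s}(n^{2-1/r})$. If $T$ and $T'$ are trees with at least
one edge each, then $\ex^*(n,T\Box T',s)=\Theta_{T,T',s}(n^{3/2})$.
\end{theorem}

Our starting point is the method of~\cite{WY}. There, each new vertex is a
resampled copy of an existing one, and a collision is unlikely because the
resampling distribution has only small atoms on average. To control
non-edges, we also resample backwards. Suppose that a vertex $u$ is about to
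be placed in the common neighbourhood of its earlier neighbours, which we
call its \emph{parents}. In a $K_{s,s}$-free graph, only boundedly many
vertices are adjacent to a fixed positive proportion of the candidates for
$u$. An earlier vertex $w$ is unlikely to be one of them if its distribution,
conditional on the parents of $u$, has only small atoms.

The difficulty is that all parents of $u$ may descend from $w$, so that
together they might determine it. We keep the embedding inside the common
neighbourhoods of two random tuples of \emph{pins}. This is a form of
two-sided dependent random choice, as in~\cite{AKS,KS}. At edge density
$n^{-\alpha}$, and in units of $\log n$, a vertex may carry information of
order $r\alpha$ about the earlier vertices. Adding this over $r$ parents
would require $\alpha=O(r^{-2})$. We show that, in a suitable subgraph of the
host, a vertex carries information only $O(r^2\alpha^2)$ about any $r$
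earlier non-neighbours. This allows $\alpha$ to be of order $r^{-3/2}$.

Section~\ref{sec:embedding} constructs and analyses the random homomorphism.
Section~\ref{sec:proof} gives a criterion for finding induced copies and
proves Theorem~\ref{thm:main}. Corollary~\ref{cor:transfer} and
Theorem~\ref{thm:starflip} are proved in Section~\ref{sec:applications}.

\section{The pinned random embedding}\label{sec:embedding}

In this section $H$, $r$ and $\alpha\in(0,1)$ are fixed, and $G$ runs through
a sequence of graphs whose order $N$ tends to infinity. We put $V=V(G)$ and
write $N_G(\cdot)$ for the common neighbourhood of a set or tuple of
vertices. Logarithms are to base $N$ unless another base is shown. All random
variables take finitely many values, and all tuples have bounded length.

For real random variables $\xi$ and $\zeta$ that depend on $G$, we write
$\xi\lesssim\zeta$ if
\[
\Pr(\xi>\zeta+\varepsilon)\longrightarrow0
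\qquad\text{for every fixed }\varepsilon>0.
\]
Thus $\lesssim$ hides a small additive error, and no constant factor. The
relation is transitive. It is preserved under adding boundedly many such
inequalities and under multiplication by nonnegative constants.

\subsection{Pointwise deficiency}

Our estimates must hold with high probability, and not only on average. We
therefore use pointwise versions of the usual entropy inequalities, as in the
information-spectrum method~\cite{Han}.

\begin{defn}
Let $X$ be a random element of $V^k$ and let $W$ be a random variable. The
\emph{deficiency} $D(X\mid W)$ is the random variable which, on the event
$\{X=x,\,W=w\}$, takes the value
\[
k+\log\Pr(X=x\mid W=w).
\]
We omit $W$ when it is constant. The empty tuple has deficiency $0$.
\end{defn}

For example, a vertex that is uniform on a set $C$ has deficiency
$1-\log|C|$. The definition gives the \emph{chain rule}
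\[
D(X,Y\mid W)=D(X\mid W)+D(Y\mid X,W).
\]

\begin{lemma}\label{lem:basic}
Let $X$ be a random element of $V^k$.
\begin{enumerate}[(a)]
\item If $C\subseteq V$ is determined by $W$ and contains all entries of $X$,
then $D(X\mid W)\gtrsim k(1-\log|C|)$. In particular, $D(X\mid W)\gtrsim0$.
\item For all $W$ and $W'$, we have $D(X\mid W)\lesssim D(X\mid W,W')$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Markov's inequality, $\xi\lesssim\zeta$ whenever
$\E[N^{\xi-\zeta}]\le1$. In (a) and (b), the relevant expectations are
\[
\sum_{x,w}\frac{\Pr(W=w)}{|C(w)|^k}
\qquad\text{and}\qquad
\sum_{x,w,w'}\Pr(W=w,W'=w')\Pr(X=x\mid W=w),
\]
where we sum over the joint values of positive probability. Both sums are at
most $1$.
\end{proof}

\subsection{Balanced host graphs}

Define $\beta=\beta(G)>0$ by $2e(G)=N^{2-\beta}$. For $U,U'\subseteq V$, let
$e(U,U')$ count the adjacent pairs in $U\times U'$. We call $G$
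\emph{$\alpha$-balanced} if $\beta\le\alpha$ and
\begin{equation}\label{eq:balanced}
e(U,U')\le 8N^{2\alpha-\beta}\bigl(|U|\,|U'|\bigr)^{1-\alpha}
\qquad\text{for all }U,U'\subseteq V.
\end{equation}
Such a graph is found by the familiar device of passing to a densest
subgraph, in the spirit of Erd\H{o}s and Simonovits~\cite{ES}.

\begin{lemma}\label{lem:host}
Let $K\ge1$. Every $n$-vertex graph with at least $Kn^{2-\alpha}$ edges has
an $\alpha$-balanced induced subgraph on at least $K^{1/\alpha}$ vertices.
\end{lemma}

\begin{proof}
Take a nonempty induced subgraph $G$ that maximises
$e(G)/|V(G)|^{2-\alpha}$. Then $KN^{2-\alpha}\le e(G)\le N^2$, so
$\beta\le\alpha$ and $N\ge K^{1/\alpha}$. Suppose that $|U|\ge|U'|\ge1$, and
split $U$ into at most $2|U|/|U'|$ sets $U_i$ of size at most $|U'|$. By
maximality,
\[
e(U_i,U')\le2e(G[U_i\cup U'])
\le N^{2-\beta}\Bigl(\frac{2|U'|}{N}\Bigr)^{2-\alpha}
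\le4N^{\alpha-\beta}|U'|^{2-\alpha}.
\]
Hence $e(U,U')\le8N^{\alpha-\beta}|U|\,|U'|^{1-\alpha}$. Since
$|U|\le N^\alpha|U|^{1-\alpha}$, this gives \eqref{eq:balanced}.
\end{proof}

For the rest of the section, $G$ is $\alpha$-balanced. The next lemma says
that revealing a neighbour raises the deficiency of a vertex by nearly
$\beta$, whatever has been revealed before, as long as both vertices are
still well spread.

\begin{lemma}\label{lem:edge}
Let $X$ and $Y$ be random vertices that are always adjacent. For every $W$,
\[
D(X\mid Y,W)-D(X\mid W)\gtrsim\beta-\alpha D(X\mid W)-\alpha D(Y\mid W).
\]
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and condition on a value of $W$. Let $\pi$ be the
conditional law of $(X,Y)$, and let $\mu$ and $\nu$ be its marginals. At the
outcome $(x,y)$, the left side equals $\log\bigl(\pi(x,y)/(\mu(x)\nu(y))\bigr)$
and the right side equals $\beta-2\alpha-\alpha\log(\mu(x)\nu(y))$. So the
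inequality fails by more than $\varepsilon$ exactly when
\begin{equation}\label{eq:failure}
\pi(x,y)<N^{\beta-2\alpha-\varepsilon}\bigl(\mu(x)\nu(y)\bigr)^{1-\alpha}.
\end{equation}
The outcomes with $\mu(x)\le N^{-2}$ or $\nu(y)\le N^{-2}$ have total
probability at most $2/N$. Every other outcome lies in $U_i\times U'_j$ for
some integers $0\le i,j\le2\log_2N$, where
\[
U_i=\{x:2^{-i-1}<\mu(x)\le2^{-i}\},\qquad
U'_j=\{y:2^{-j-1}<\nu(y)\le2^{-j}\}.
\]
We have $|U_i|\,|U'_j|\le2^{i+j+2}$, and $\pi$ is supported on adjacent
pairs. By \eqref{eq:balanced}, the outcomes in $U_i\times U'_j$ that satisfy
\eqref{eq:failure} have total probability at most $32N^{-\varepsilon}$. Thus
\eqref{eq:failure} has probability at most
$2/N+32(2\log_2N+1)^2N^{-\varepsilon}$. This bound does not depend on the
value of $W$, and it tends to zero.
\end{proof}

\begin{lemma}\label{lem:star}
Let $X$ be a random vertex that is always adjacent to every entry of
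$Y=(Y_1,\ldots,Y_k)$, where $k\ge0$. For every $W$,
\[
D(X\mid W)\lesssim(1+k\alpha)D(X\mid Y,W)-k\beta+\alpha D(Y\mid W).
\]
\end{lemma}

\begin{proof}
Put $W_j=(W,Y_1,\ldots,Y_j)$. Lemmas~\ref{lem:edge} and~\ref{lem:basic}(b)
give, for $1\le j\le k$,
\[
D(X\mid W_j)-D(X\mid W_{j-1})
\gtrsim\beta-\alpha D(X\mid W_k)-\alpha D(Y_j\mid W_{j-1}).
\]
Now sum over $j$. The left side telescopes, and
$\sum_jD(Y_j\mid W_{j-1})=D(Y\mid W)$ by the chain rule.
\end{proof}

\subsection{The random homomorphism}\label{sec:construction}

Let $H$ be $r$-degenerate with colour classes $H_0$ and $H_1$. Order $V(H)$
so that the set $P(v)$ of earlier neighbours of each vertex $v$ has size at
most $r$. Put
\[
a=2r\qquad\text{and}\qquad\tau=r\alpha,
\]
and assume that $\tau\le1/12$.

Choose $\Pi=(\bp_0,\bp_1)\in V^a\times V^a$ uniformly among the pairs in
which every entry of $\bp_0$ is adjacent to every entry of $\bp_1$. These
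entries are the \emph{pins}; they need not be distinct. Let
$A_i=N_G(\bp_{1-i})$. Given $\bp_{1-i}$, the entries of $\bp_i$ are
independent and uniform on $A_i$.

We now expose the vertices of $H$ in order. For $v\in H_i$, conditional on
$\Pi$ and on all earlier images, choose $\Phi(v)$ uniformly from
\[
C_v=A_i\cap N_G\bigl(\Phi(P(v))\bigr).
\]
Since $\Phi(P(v))\subseteq A_{1-i}=N_G(\bp_i)$, the set $C_v$ contains every
entry of $\bp_i$. It is therefore nonempty, and $\Phi$ is a homomorphism from
$H$ to $G$. One may think of $\Phi(v)$ as a copy of a pin in $\bp_i$,
resampled so as to keep its adjacencies to the opposite pins and to the
parents of $v$.

Write $\delta_v=1-\log|C_v|$. For $S\subseteq V(H)$, let $\Phi_S$ be the
tuple of images of the vertices of $S$, listed in order. We first estimate
the sizes of the sets $A_i$.

\begin{lemma}\label{lem:pins}
For $i\in\{0,1\}$, we have
$a\beta-8\tau^2\lesssim1-\log|A_i|\lesssim a\beta$.
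\end{lemma}

\begin{proof}
By two applications of convexity, the number of choices for $\Pi$ is
\[
\sum_{\bp\in V^a}|N_G(\bp)|^a
\ge N^a\Bigl(N^{-a}\sum_{z\in V}d_G(z)^a\Bigr)^a\ge N^{2a-a^2\beta}.
\]
Put $\delta=1-\log|A_i|\ge0$. The chain rule gives
\[
D(\bp_{1-i})+a\delta=D(\Pi)\le a^2\beta.
\]
Hence $D(\bp_{1-i})\le a^2\beta$, and $\delta\lesssim a\beta$ by
Lemma~\ref{lem:basic}(a). Next let $X$ be the first entry of $\bp_i$, and
apply Lemma~\ref{lem:star} with $Y=\bp_{1-i}$ and constant $W$. We obtain
\[
0\lesssim D(X)\lesssim(1+a\alpha)\delta-a\beta+a^2\alpha\beta
\lesssim\delta-a\beta+2a^2\alpha\beta.
\]
The lower bound follows because $2a^2\alpha\beta\le8\tau^2$.
\end{proof}

The following lemma is the main step. Part (i) says that $C_v$ is nearly as
large as it would be in a random graph. Part (ii) says that, given the pins,
a vertex is nearly independent of any $r$ earlier non-neighbours. In both
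parts the error is quadratic in $\tau$, and it does not grow as the embedding
proceeds.

\begin{lemma}\label{lem:invariant}
The following hold for every $v\in V(H)$.
\begin{enumerate}[(i)]
\item $\delta_v\lesssim\bigl(a+|P(v)|\bigr)\beta+12\tau^2$. In particular,
$\delta_v\lesssim4\tau$.
\item If $T$ is a set of at most $r$ vertices that precede $v$, then
\[
D(\Phi(v)\mid\Pi,\Phi_T)\lesssim\bigl(a+|T\cap P(v)|\bigr)\beta+24\tau^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction along the ordering. Let $v\in H_i$, and assume that both
parts hold for all earlier vertices. Write $P=P(v)$ and $k=|P|$.

We begin with (i). The set $P$ is independent in $H$. The chain rule and part
(ii) for the vertices of $P$ therefore give
\[
D(\Phi_P\mid\Pi)\lesssim k(a\beta+24\tau^2).
\]
Expand $D(\bp_i,\Phi_P\mid\bp_{1-i})$ by the chain rule in both orders. Using
Lemmas~\ref{lem:pins} and~\ref{lem:basic}(a), we find that
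\begin{align*}
D(\bp_i\mid\bp_{1-i},\Phi_P)
&=D(\bp_i\mid\bp_{1-i})+D(\Phi_P\mid\Pi)-D(\Phi_P\mid\bp_{1-i})\\
&\lesssim a^2\beta+k(a\beta+24\tau^2).
\end{align*}
The set $C_v$ is determined by $(\bp_{1-i},\Phi_P)$ and contains all $a$
entries of $\bp_i$. Hence $a\delta_v\lesssim D(\bp_i\mid\bp_{1-i},\Phi_P)$ by
Lemma~\ref{lem:basic}(a). Dividing by $a$ and using $k/a\le1/2$, we get
\[
\delta_v\lesssim(a+k)\beta+12\tau^2\le3\tau+12\tau^2\le4\tau.
\]

For (ii), put $P'=P\setminus T$, $k'=|P'|$ and $W=(\Pi,\Phi_T)$. The set
$C_v$ is determined by $(\Phi_{P'},W)$, so
$D(\Phi(v)\mid\Phi_{P'},W)=\delta_v$. Now expand $D(\Phi_{P'\cup T}\mid\Pi)$
by the chain rule, in the order of exposure. By Lemma~\ref{lem:basic}(b), the
term of a vertex $u$ is $\lesssim$ its deficiency given $\Pi$ and all earlier
images, which is $\delta_u\lesssim4\tau$. There are at most $2r$ terms, so
\[
D(\Phi_{P'}\mid W)=D(\Phi_{P'\cup T}\mid\Pi)-D(\Phi_T\mid\Pi)\lesssim8r\tau.
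\]
Lemma~\ref{lem:star}, with $X=\Phi(v)$ and $Y=\Phi_{P'}$, now yields
\[
D(\Phi(v)\mid W)\lesssim(1+k'\alpha)\delta_v-k'\beta+8\tau^2
\lesssim\delta_v-k'\beta+12\tau^2.
\]
Since $k-k'=|T\cap P|$, part (ii) follows from part (i).
\end{proof}

We can now show that an earlier vertex can be resampled even when $r$ later
vertices are held fixed.

\begin{lemma}\label{lem:backward}
Let $S$ be an independent set of at most $r$ vertices of $H$, and let
$w\in V(H)\setminus S$. Then
\[
D(\Phi(w)\mid\Pi,\Phi_S)\lesssim5\tau+32r\tau^2.
\]
\end{lemma}

\begin{proof}
Put $m=|S|$. Expand $D(\Phi_{S\cup\{w\}}\mid\Pi)$ in the order of exposure,
and apply Lemma~\ref{lem:invariant}(ii) to each term. The set $S\cup\{w\}$
spans at most $m$ edges of $H$, and each edge contributes $\beta$ at its
later endpoint. Hence
\[
D(\Phi_{S\cup\{w\}}\mid\Pi)\lesssim(m+1)(a\beta+24\tau^2)+m\beta.
\]
On the other hand, every vertex of $H_i$ is mapped into $A_i$. The chain
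rule, Lemma~\ref{lem:basic}(a) and Lemma~\ref{lem:pins} therefore give
\[
D(\Phi_S\mid\Pi)\gtrsim m(a\beta-8\tau^2).
\]
Subtracting, we obtain
\[
D(\Phi(w)\mid\Pi,\Phi_S)\lesssim(a+m)\beta+24\tau^2+32m\tau^2
\le5\tau+32r\tau^2.\qedhere
\]
\end{proof}

\begin{remark}
The term $32r\tau^2=32r^3\alpha^2$ in Lemma~\ref{lem:backward} is the only
reason for the power $3/2$ in Theorem~\ref{thm:main}. All the other estimates
need only $\alpha\le1/(12r)$.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

For a probability distribution $q$ on the vertices of a graph, let
$\norm{q}_\infty$ be its largest atom. For a random vertex $X$ and a random
variable $W$, put
\[
g(X\mid W)=\E\Bigl[\max_x\Pr(X=x\mid W)\Bigr].
\]
This is the best probability with which $X$ can be guessed from $W$, so it
cannot decrease when more is revealed. If a set $M$ is determined by $W$ and
always has at most $f$ elements, then $\Pr(X\in M)\le f\,g(X\mid W)$.

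We need a weighted form of the counting argument of K\H{o}v\'ari, S\'os and
Tur\'an~\cite{KST}. Estimates of this kind are standard in induced embedding
arguments; see, for instance,~\cite{HMST}.

\begin{lemma}\label{lem:dominate}
Let $G$ be $K_{s,s}$-free, let $\varepsilon>0$, and let $q$ be a probability
distribution on $V(G)$ with $\norm{q}_\infty\le\varepsilon/(2s)$. Then at
most $s(2/\varepsilon)^s$ vertices $z$ satisfy $q(N_G(z))\ge\varepsilon$.
\end{lemma}

\begin{proof}
Take $s$ independent samples from $q$. For each such $z$, they are distinct
neighbours of $z$ with probability at least $(\varepsilon/2)^s$. Any $s$
distinct vertices have fewer than $s$ common neighbours, so these
probabilities sum to at most $s$.
\end{proof}

\begin{proposition}\label{prop:criterion}
For all $h$ and $s$ there is $\theta=\theta(h,s)>0$ with the following
property. Let $H$ have $h$ vertices, let $G$ be $K_{s,s}$-free, and let
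$\Phi:H\to G$ be a random homomorphism that is exposed one vertex at a time,
possibly after some auxiliary randomness. For each vertex $u$, let $q_u$ be
the law of $\Phi(u)$ given everything exposed before it. Suppose that $q_u$
is a function of a random variable $W_u$, and that
\[
\E\norm{q_u}_\infty\le\theta\qquad\text{and}\qquad
g(\Phi(w)\mid W_u)\le\theta
\]
whenever $w$ precedes $u$ and $wu\notin E(H)$. Then $G$ contains an induced
copy of $H$.
\end{proposition}

\begin{proof}
Put $\varepsilon=1/h^2$ and $f=s(2/\varepsilon)^s$, and define $\theta$ by
$(1+2s/\varepsilon+f)\theta=\varepsilon$. Fix non-adjacent vertices $w$ and
$u$, with $w$ the earlier one. First,
$\Pr(\Phi(u)=\Phi(w))\le\E\norm{q_u}_\infty\le\theta$.

If $\norm{q_u}_\infty\le\varepsilon/(2s)$, let
$M=\{z:q_u(N_G(z))\ge\varepsilon\}$; otherwise let $M=\emptyset$. The second
case has probability at most $2s\theta/\varepsilon$ by Markov's inequality.
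The set $M$ is determined by $W_u$, and $|M|\le f$ by
Lemma~\ref{lem:dominate}. Hence $\Pr(\Phi(w)\in M)\le f\theta$. If we are in
the first case and $\Phi(w)\notin M$, then $\Phi(u)$ is adjacent to $\Phi(w)$
with conditional probability less than $\varepsilon$.

So $\Phi(u)$ and $\Phi(w)$ are equal or adjacent with probability at most
\[
\theta+2s\theta/\varepsilon+f\theta+\varepsilon=2\varepsilon.
\]
As $2\varepsilon\binom h2<1$, with positive probability this happens for no
non-adjacent pair. Since $\Phi$ is a homomorphism, it is then an induced
embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha=1/(9r^{3/2})$. Then $\tau=1/(9\sqrt r)\le1/12$ and
$r\tau^2=1/81$. Suppose that $\ex^*(n,H,s)/n^{2-\alpha}$ is unbounded. By
Lemma~\ref{lem:host}, there is a sequence of $\alpha$-balanced
$K_{s,s}$-free graphs $G$, of order $N\to\infty$, none of which has an
induced copy of $H$.

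Let $\Phi$ be the homomorphism of Section~\ref{sec:construction}, and put
$W_u=(\Pi,\Phi_{P(u)})$. The law $q_u$ is uniform on $C_u$, so it is a
function of $W_u$. Lemma~\ref{lem:invariant}(i) gives $\delta_u\lesssim1/3$.
Thus $|C_u|\ge N^{1/2}$ with probability $1-o(1)$, and
$\E\norm{q_u}_\infty=o(1)$.

Now let $w$ be an earlier non-neighbour of $u$. Lemma~\ref{lem:backward},
with $S=P(u)$, gives
\[
D(\Phi(w)\mid W_u)\lesssim\frac5{12}+\frac{32}{81}<\frac56.
\]
Given $W_u$, the atoms of $\Phi(w)$ that exceed $N^{-1/6}$ have total mass
$\Pr\bigl(D(\Phi(w)\mid W_u)>5/6\bigm|W_u\bigr)$. Consequently,
\[
g(\Phi(w)\mid W_u)\le N^{-1/6}+\Pr\bigl(D(\Phi(w)\mid W_u)>5/6\bigr)=o(1).
\]
For large $N$, Proposition~\ref{prop:criterion} now provides an induced copy
of $H$ in $G$, a contradiction.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Arbitrary bipartite graphs}

\begin{proof}[Proof of Corollary~\ref{cor:transfer}]
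Let $r$ be the least integer such that $r\ge2$ and $H$ is $r$-degenerate. We
claim that $r\le2/\gamma$. This is clear if $r=2$. Otherwise $H$ has a
subgraph $F$ of minimum degree at least $r$. The deletion method gives
\[
\ex(n,H)\ge\ex(n,F)=\Omega\bigl(n^{2-(|V(F)|-2)/(e(F)-1)}\bigr),
\]
and $(|V(F)|-2)/(e(F)-1)\le2/r$ because $e(F)\ge r|V(F)|/2$. This proves the
claim. Hence $1/(9r^{3/2})\ge(\gamma/2)^{3/2}/9\ge\gamma^{3/2}/26$, and
Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Star-flip graphs and products of two trees}\label{sec:starflip}

We recall the construction of Wang and Yang~\cite{WY}. Begin with a tree, the
\emph{seed}, and call all its subtrees \emph{live}. A \emph{flip} selects a
vertex $c$ of a live tree whose neighbourhood $L$ in that tree satisfies
$1\le|L|\le r$, and adds a new vertex $x$ with neighbourhood $L$. For each
live tree $T$ with $N_T(c)=L$, let $T^x$ be $T$ with $c$ replaced by $x$. All
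subtrees of these trees $T^x$ become live, and trees that were live stay
live. An \emph{$r$-star-flip graph} is the result of finitely many flips.

The \emph{branching random walk} on a tree~\cite{CKLL} maps a root to a
vertex chosen with probability proportional to its degree. It then maps each
child independently to a uniform neighbour of the image of its parent. Its
law does not depend on the choice of root. The next lemma collects what we
need from \cite[Section~2]{WY}.

\begin{lemma}[Wang and Yang~\cite{WY}]\label{lem:WY}
Let $H$ be an $r$-star-flip graph, let $G$ have $N$ vertices and minimum
degree $\delta>0$, and put $\eta=N^{r-1}/\delta^r$. There is a random
homomorphism $\Phi:H\to G$ with the following properties.
\begin{enumerate}[(a)]
\item Its restriction to each live tree is a branching random walk.
\item At a flip that adds $x$ as a copy of $c$ with neighbourhood $L$, the
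law $q_x$ of $\Phi(x)$ given all earlier images is a function of $\Phi_L$. It
is also the law of $\Phi(c)$ given $\Phi_{T-c}$, for every tree $T$ that is
live at that time and has $N_T(c)=L$.
\item At each flip, $\E\norm{q_x}_\infty\le\eta$.
\end{enumerate}
\end{lemma}

For this homomorphism, the backward estimate holds with no loss.

\begin{lemma}\label{lem:live}
In the setting of Lemma~\ref{lem:WY}, we have $g(\Phi(w)\mid\Phi_Q)\le\eta$
for every nonempty live tree $Q$ and every vertex $w$ outside $Q$.
\end{lemma}

\begin{proof}
Suppose first that some live tree contains both $Q$ and $w$. Root it in $Q$,
and reveal $Q$ and then the path from $Q$ to $w$. By
Lemma~\ref{lem:WY}(a), $\Phi(w)$ is uniform on a neighbourhood at the moment
when it is revealed. Hence $g(\Phi(w)\mid\Phi_Q)\le1/\delta\le\eta$. In
particular, the lemma holds for the seed.

Assume that it holds before a flip that adds $x$ as a copy of $c$ with
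neighbourhood $L$. If $Q$ was already live, the only new case is $w=x$, which
follows from Lemma~\ref{lem:WY}(c). Otherwise $Q$ is a subtree of some $T^x$.
By the first paragraph we may assume that $w$ lies outside $T^x$. Since
$L\subseteq V(T-c)$, Lemma~\ref{lem:WY}(b) shows that $\Phi(x)$ and $\Phi(w)$
are conditionally independent given $\Phi_{T-c}$. Therefore
\[
g(\Phi(w)\mid\Phi_Q)\le g(\Phi(w)\mid\Phi_{T^x})=g(\Phi(w)\mid\Phi_{T-c}).
\]
If $w=c$, the right side equals $\E\norm{q_x}_\infty\le\eta$. If $w\ne c$,
then $w$ lies outside $T$, and the right side is at most
$g(\Phi(w)\mid\Phi_T)\le\eta$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:starflip}]
Let $\theta=\theta(|V(H)|,s)$ be given by Proposition~\ref{prop:criterion}.
Consider an $n$-vertex $K_{s,s}$-free graph with at least
$\theta^{-1/r}n^{2-1/r}$ edges. It has an induced subgraph $G$ of minimum
degree $\delta\ge\theta^{-1/r}n^{1-1/r}$, and for this subgraph
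$\eta\le\theta$.

Take $\Phi$ from Lemma~\ref{lem:WY}. Expose the seed outwards from a root,
and then expose the other vertices in the order of the flips. Put
$W_u=\Phi_{P(u)}$, where $P(u)$ is the set of earlier neighbours of $u$. The
root has no earlier vertices. For every other $u$, the law $q_u$ is a
function of $W_u$, and $\E\norm{q_u}_\infty\le\eta$.

Let $w$ be an earlier non-neighbour of $u$. If $u$ lies in the seed, then
$P(u)$ is a one-vertex live tree, so $g(\Phi(w)\mid W_u)\le\eta$ by
Lemma~\ref{lem:live}. Suppose instead that $u$ was added as a copy of $c$.
For $w=c$, the same bound follows from Lemma~\ref{lem:WY}(b) and (c). For
$w\ne c$, it follows from Lemma~\ref{lem:live} applied to the live star with
centre $c$ and leaf set $P(u)$. Proposition~\ref{prop:criterion} now gives an
induced copy of $H$, which proves the first assertion.

Finally, $T\Box T'$ is a $2$-star-flip graph by
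\cite[Proposition~4.1]{WY}, so $\ex^*(n,T\Box T',s)=O(n^{3/2})$. Both
$T\Box T'$ and $K_{s,s}$ contain a $4$-cycle. The lower bound therefore
follows from the existence of $C_4$-free graphs with $\Omega(n^{3/2})$
edges~\cite{ERS}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS}
N.~Alon, M.~Krivelevich and B.~Sudakov.
Tur\'an numbers of bipartite graphs and related Ramsey-type questions.
\emph{Combin. Probab. Comput.} 12 (2003), 477--494.

\bibitem{ARS}
N.~Alon, L.~R\'onyai and T.~Szab\'o.
Norm-graphs: variations and applications.
\emph{J. Combin. Theory Ser. B} 76 (1999), 280--290.

\bibitem{AZ}
M.~Axenovich and J.~Zimmermann.
Induced Tur\'an problem in bipartite graphs.
\emph{Discrete Appl. Math.} (2025).

\bibitem{BBCD}
R.~Bourneuf, M.~Buci\'c, L.~Cook and J.~Davies.
On polynomial degree-boundedness.
\emph{Adv. Comb.} (2024).

\bibitem{CKLL}
D.~Conlon, J.~H.~Kim, C.~Lee and J.~Lee.
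Some advances on Sidorenko's conjecture.
\emph{J. Lond. Math. Soc.} 98 (2018), 593--608.

\bibitem{ERS}
P.~Erd\H{o}s, A.~R\'enyi and V.~T.~S\'os.
On a problem of graph theory.
\emph{Studia Sci. Math. Hungar.} 1 (1966), 215--235.

\bibitem{ES}
P.~Erd\H{o}s and M.~Simonovits.
Some extremal problems in graph theory.
In \emph{Combinatorial Theory and its Applications I}, North-Holland, 1970,
377--390.

\bibitem{Furedi}
Z.~F\"uredi.
On a Tur\'an type problem of Erd\H{o}s.
\emph{Combinatorica} 11 (1991), 75--79.

\bibitem{GH}
A.~Gir\~ao and Z.~Hunter.
Induced subdivisions in $K_{s,s}$-free graphs with polynomial average degree.
\emph{Int. Math. Res. Not.} (2025).

\bibitem{Han}
T.~S.~Han.
\emph{Information-Spectrum Methods in Information Theory}.
Springer, 2003.

\bibitem{HMST}
Z.~Hunter, A.~Milojevi\'c, B.~Sudakov and I.~Tomon.
K\H{o}v\'ari--S\'os--Tur\'an theorem for hereditary families.
\emph{J. Combin. Theory Ser. B} 172 (2025), 168--197.

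\bibitem{KS}
A.~Kostochka and B.~Sudakov.
On Ramsey numbers of sparse graphs.
\emph{Combin. Probab. Comput.} 12 (2003), 627--641.

\bibitem{KST}
T.~K\H{o}v\'ari, V.~T.~S\'os and P.~Tur\'an.
On a problem of K.~Zarankiewicz.
\emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem{LTTZ}
P.-S.~Loh, M.~Tait, C.~Timmons and R.~M.~Zhou.
Induced Tur\'an numbers.
\emph{Combin. Probab. Comput.} 27 (2018), 274--288.

\bibitem{WY}
L.~Wang and C.~Yang.
The Tur\'an number of the Cartesian product of trees via star-flip.
arXiv:2607.28295, 2026.

\end{thebibliography}

\end{document}
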